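\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\J}{\mathbf{J}}

\begin{document}

\title[The Weil-Petersson curvature operator]
{A Short Proof of the Non-positivity of the Weil-Petersson Curvature Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Teich(S)$ be the Teichm\"uller space of a closed surface of genus $g>1$, with its Weil-Petersson metric. Y.~Wu proved that the curvature operator of $\Teich(S)$ is non-positive and determined its null space. We give a short proof of both statements. The resolvent identity turns the Tromba-Wolpert formula into an integral of complex hyperbolic curvature tensors, and for each of these the theorem is a one-line computation. Wu's application to harmonic maps then reduces to a dimension count.
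\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g>1$, and write $\Teich(S)$ for its Teichm\"uller space with the Weil-Petersson metric. Ahlfors \cite{Ah1,Ah2} proved that this metric is K\"ahler and has negative holomorphic sectional curvature. Tromba \cite{Tromba} and Wolpert \cite{Wol86} computed the whole curvature tensor (see theorem \ref{TW}) and deduced that every sectional curvature is negative. Their formula led to stronger properties: Schumacher \cite{Sch86} obtained strong negativity in Siu's sense, Liu-Sun-Yau \cite{LSY} obtained dual Nakano negativity, and Wu \cite{Wu} obtained non-positivity of the curvature operator. For later work on this operator, see \cite{HW,WW}.

To state Wu's theorem, let $X\in\Teich(S)$ and let $\J$ be the complex structure of the real tangent space $T_X\Teich(S)$. We choose the sign of the Riemann tensor $R$ so that $R(u,v,u,v)$ is the sectional curvature when $u,v$ are orthonormal. The \textsl{curvature operator} $Q$, a symmetric bilinear form on $\wedge^2T_X\Teich(S)$, and an involution of the same space are given by
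\[
Q(u\wedge v,u'\wedge v')=R(u,v,u',v'),\qquad \J\circ(u\wedge v)=\J u\wedge \J v .
\]

\begin{theorem}[{\cite[Theorem 1.1]{Wu}}]\label{main}
For every $X\in\Teich(S)$ and every $A\in\wedge^2T_X\Teich(S)$,\\
(1) $Q(A,A)\leq 0$;\\
(2) $Q(A,A)=0$ exactly when $A=B-\J\circ B$ for some $B\in\wedge^2T_X\Teich(S)$.
\end{theorem}

Liu-Sun-Yang-Yau \cite{LSYY} gave a second proof of (1), by way of dual Nakano negativity. Since that negativity is strict \cite[Section 4]{LSY}, their route also gives (2), and it is the shortest earlier one that we know. These proofs represent the operator $-2(\Delta-2)^{-1}$ in the curvature formula by its Green function and study integrals of auxiliary functions over $X\times X$. A further step then decides when those integrals vanish. In \cite{Wu} this is the equality case of a Cauchy-Schwarz inequality.

We start from the same curvature formula and replace this analysis by one identity. For a Hermitian inner product $h$ on a complex vector space, put
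\begin{equation}\label{model}
R^h_{i\bar jk\bar l}=h_{i\bar j}\,h_{k\bar l}+h_{i\bar l}\,h_{k\bar j}.
\end{equation}
This is the curvature tensor at the origin of the complex hyperbolic metric with K\"ahler potential $-\log(1-h(t,t))$. Recall that the holomorphic tangent space at $X$ is the space of harmonic Beltrami differentials on $X$.

\begin{theorem}\label{average}
Let $\Delta$ and $dA$ be the Laplacian and the area element of the hyperbolic surface $X$. For $s\geq2$ and $z\in X$, the formula
\[
h_{s,z}(\mu,\nu)=\big((s-\Delta)^{-1}(\mu\bar\nu)\big)(z)
\]
defines a positive definite Hermitian form on the holomorphic tangent space at $X$, and the Weil-Petersson curvature tensor is
\[
R_{i\bar jk\bar l}=2\int_2^\infty\!\!\int_X R^{h_{s,z}}_{i\bar jk\bar l}\;dA(z)\,ds .
\]
\end{theorem}

Every complex hyperbolic curvature operator is non-positive, and its null space depends only on $\J$, not on $h$. So both parts of theorem \ref{main} pass to the integral at once. There is no Green function, no integral over $X\times X$, and no equality case to analyze on the surface. Beyond the curvature formula, we use only basic properties of the resolvent and the maximum principle.

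Several ingredients are well known. The reduction of a K\"ahler curvature operator to type $(1,1)$ is standard and is used in \cite{LSYY}. That paper also points out that $\Teich(S)$ has the same curvature properties as the ball, which theorem \ref{average} explains. The maximum principle is applied to $(\Delta-2)^{-1}$ in \cite[Lemma 5.1]{Wolf}, and \cite{Sch12} estimates this resolvent by writing it as an integral of heat operators. The contribution here is to write it as an integral of \emph{squares} of resolvents, so that the integrand takes the form (\ref{model}). We have not found theorem \ref{average} in the literature.

We also give a short proof of Wu's application. Let $M=G/K$ be either
\[
H_{Q,m}=Sp(m,1)/(Sp(m)\times Sp(1))\ \ (m\geq2)\qquad\text{or}\qquad H_{O,2}=F_4^{-20}/Spin(9),
\]
and let $\Mod(S)$ be the mapping class group.

\begin{theorem}[{\cite[Theorem 1.2]{Wu}}]\label{harmonic}
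Let $\Gamma$ be a lattice in $G$ and $\rho:\Gamma\to\Mod(S)$ a homomorphism. Every $\rho$-equivariant harmonic map $f:M\to\Teich(S)$ with finite energy on $\Gamma\backslash M$ is constant.
\end{theorem}

\noindent The energy is automatically finite when $\Gamma$ is cocompact. The conditions on $m$ and on the energy are not written in \cite{Wu}, but neither can be dropped (see remark \ref{needed}).

\subsection*{Plan of the paper}
Section \ref{prelim} recalls two properties of the resolvent and the curvature formula. Theorems \ref{average} and \ref{main} are proved in section \ref{operator}, and theorem \ref{harmonic} in section \ref{maps}.

\section{Notations and Preliminaries}\label{prelim}

\subsection{The resolvent}
We regard $X$ as a closed hyperbolic surface, with $\Delta=\operatorname{div}\operatorname{grad}$. For $s>0$ put $D_s=(s-\Delta)^{-1}$. This operator preserves $C^\infty(X)$ and commutes with complex conjugation. Since $-\Delta$ is self-adjoint and non-negative, $D_s$ is self-adjoint on $L^2(X)$ with norm at most $1/s$. Set $D=2D_2=-2(\Delta-2)^{-1}$.

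\begin{proposition}\label{resolvent}
(1) If $f\geq0$ is smooth and not identically zero, then $D_sf>0$ everywhere.\\
(2) For smooth complex-valued functions $f_1,f_2$,
\[
\int_X Df_1\cdot f_2\,dA=2\int_2^\infty\!\!\int_X D_sf_1\cdot D_sf_2\,dA\,ds .
\]
\end{proposition}

\begin{proof}
(1) The function $u=D_sf$ satisfies $\Delta u-su\leq0$. By the strong maximum principle \cite[Theorem 3.5]{GT}, such a function is constant if it attains a non-positive minimum. In that case $f=su\leq0$, contrary to the hypothesis.

(2) The resolvent identity $D_t-D_s=-(t-s)D_tD_s$ gives $\frac{d}{ds}D_s=-D_s^2$ in operator norm. As $\|D_s\|\leq 1/s$, we get $D_2=\int_2^\infty D_s^2\,ds$. Apply this to $f_1$, integrate against $f_2$, and move one factor $D_s$ onto $f_2$.
\end{proof}

\subsection{The curvature tensor}
Let $V$ be the space of harmonic Beltrami differentials on $X$. We have $T_X\Teich(S)\otimes\mathbb{C}=V\oplus\overline V$, where $\J$ acts by $\mathbf{i}$ on $V$ and by $-\mathbf{i}$ on $\overline V$. For $\mu,\nu\in V$ the product $\mu\bar\nu$ is a smooth function on $X$. In a basis $\{\mu_i\}$ of $V$, the metric at $X$ is $2\sum g_{i\bar j}\,dt_i\,d\bar t_j$ with $g_{i\bar j}=\int_X\mu_i\bar\mu_j\,dA$. Other normalizations multiply $Q$ by a positive constant. We extend $R$ and $Q$ complex multilinearly and write $R_{i\bar jk\bar l}=R(\mu_i,\bar\mu_j,\mu_k,\bar\mu_l)$.

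\begin{theorem}[Tromba \cite{Tromba}, Wolpert \cite{Wol86}]\label{TW}
In any basis of $V$,
\[
R_{i\bar jk\bar l}=\int_X D(\mu_i\bar\mu_j)\,\mu_k\bar\mu_l\,dA+\int_X D(\mu_i\bar\mu_l)\,\mu_k\bar\mu_j\,dA .
\]
\end{theorem}

\section{Curvature operator on $\wedge^2T_X\Teich(S)$}\label{operator}

\begin{proof}[Proof of theorem \ref{average}]
The form $h_{s,z}(\mu,\nu)=D_s(\mu\bar\nu)(z)$ is Hermitian because $D_s$ is linear and commutes with conjugation. It is positive definite by proposition \ref{resolvent}(1) with $f=|\mu|^2$. Applying proposition \ref{resolvent}(2) to both terms in theorem \ref{TW}, we get
\[
R_{i\bar jk\bar l}=2\int_2^\infty\!\!\int_X\Big(D_s(\mu_i\bar\mu_j)\,D_s(\mu_k\bar\mu_l)+D_s(\mu_i\bar\mu_l)\,D_s(\mu_k\bar\mu_j)\Big)\,dA\,ds .
\]
The integrand at $(s,z)$ is (\ref{model}) with $h=h_{s,z}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Put $A^+=\frac12(A+\J\circ A)$. If $A=B-\J\circ B$ then $A^+=0$, and if $A^+=0$ then $A=B-\J\circ B$ with $B=A/2$. The K\"ahler identity $R(\J u,\J v,\cdot,\cdot)=R(u,v,\cdot,\cdot)$ gives $Q(A,A)=Q(A^+,A^+)$. Thus both (1) and (2) follow once we show that $Q(A^+,A^+)<0$ whenever $A^+\neq0$.

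The involution $\J\circ$ is $+1$ on $V\wedge\overline V$ and $-1$ on $\wedge^2V\oplus\wedge^2\overline V$. Hence
\[
A^+=\mathbf{i}\sum_{i,j}a_{ij}\,\mu_i\wedge\bar\mu_j ,
\]
where $a_{ji}=\overline{a_{ij}}$ because $A^+$ is real. For a Hermitian inner product $h$ on $V$, consider the contraction
\[
q(h)=\sum_{i,j,k,l}R^h_{i\bar jk\bar l}\,a_{ij}\,a_{kl}.
\]
It depends only on $h$ and $A^+$, not on the basis. Computing it in an $h$-orthonormal basis, we find for $A^+\neq0$ that
\[
q(h)=\Big(\sum_i a_{ii}\Big)^2+\sum_{i,j}|a_{ij}|^2>0 .
\]
Therefore, by theorem \ref{average},
\[
Q(A^+,A^+)=-\sum_{i,j,k,l}R_{i\bar jk\bar l}\,a_{ij}\,a_{kl}
=-2\int_2^\infty\!\!\int_X q(h_{s,z})\,dA(z)\,ds<0 . \qedhere
\]
\end{proof}

\begin{remark}
For an arbitrary complex matrix $(a_{ij})$, in an $h$-orthonormal basis,
\[
\sum_{i,j,k,l} R^h_{i\bar jk\bar l}\,a_{ij}\,\overline{a_{lk}}=\Big|\sum_i a_{ii}\Big|^2+\sum_{i,j}|a_{ij}|^2 .
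\]
So theorem \ref{average} also recovers the dual Nakano negativity of \cite{LSY}, and with it the strong negativity of \cite{Sch86}.
\end{remark}

\section{Harmonic maps into $\Teich(S)$}\label{maps}

As in \cite{Wu}, the application rests on the following vanishing theorem. It comes from a Bochner formula integrated over the domain, so the target need not be complete.

\begin{theorem}[Corlette \cite{Cor}; see also \cite{MSY}]\label{corlette}
Let $M=G/K$ be $H_{Q,m}$ with $m\geq2$, or $H_{O,2}$. Let a torsion-free lattice $\Gamma\subset G$ act by isometries on a Riemannian manifold $N$ with non-positive curvature operator. Then every equivariant harmonic map $f:M\to N$ with finite energy on $\Gamma\backslash M$ satisfies $\nabla df=0$.
\end{theorem}

It remains to exclude totally geodesic immersions. Wu does this by matching $\J$ with a complex structure on a quaternionic or Cayley line. We compare ranks instead, which requires no such matching.

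\begin{lemma}\label{rank}
If $W\subset T_X\Teich(S)$ is a real subspace of dimension $2d$, then the restriction of $Q$ to $\wedge^2W$ has rank at least $d^2$.
\end{lemma}

\begin{proof}
Let $U=W\cap\J W$, a complex subspace of complex dimension $k\leq d$. By theorem \ref{main}, a null vector $A\in\wedge^2W$ satisfies $A=-\J\circ A$. In particular it lies in $\wedge^2W\cap\wedge^2(\J W)=\wedge^2U$. The $(-1)$-eigenspace of $\J\circ$ on $\wedge^2U$ has complexification $\wedge^2U^{1,0}\oplus\wedge^2U^{0,1}$, so its real dimension is $k(k-1)\leq d(d-1)$. The rank is therefore at least $d(2d-1)-d(d-1)=d^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{harmonic}]
By Selberg's lemma we may replace $\Gamma$ by a torsion-free subgroup of finite index. Theorems \ref{main} and \ref{corlette} give $\nabla df=0$. The pull-back of the Weil-Petersson metric is then parallel. Since $M$ is irreducible, it equals $c$ times the metric of $M$ for a constant $c\geq0$.

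Suppose that $c>0$, and let $W=df(T_pM)$ for some $p\in M$. By the Gauss equation, $df$ identifies the restriction of $Q$ to $\wedge^2W$ with $c$ times the curvature operator of $M$. In terms of the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, the latter factors through the bracket $\wedge^2\mathfrak p\to\mathfrak k$, so its rank is at most $\dim K$. Lemma \ref{rank} now gives
\[
\big(\tfrac12\dim M\big)^2\leq\dim K .
\]
For $H_{Q,m}$ this reads $4m^2\leq 2m^2+m+3$, which is false for $m\geq2$. For $H_{O,2}$ it reads $64\leq36$. Hence $c=0$, and $f$ is constant.
\end{proof}

\begin{remark}\label{needed}
A pseudo-Anosov class $\phi$ has an invariant Weil-Petersson geodesic $\gamma:\mathbb{R}\to\Teich(S)$ by \cite{DW}. Parametrize it with constant speed so that $\phi(\gamma(t))=\gamma(t+1)$. If $u$ is a non-constant harmonic function on $M$, then $\gamma\circ u$ is a non-constant harmonic map.

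For $m=1$ the space $M$ is real hyperbolic $4$-space, which has compact quotients with positive first Betti number \cite{Millson}. Take for $u$ a primitive of the lift of a non-zero harmonic $1$-form with integer periods. Then $\gamma\circ u$ is equivariant for a homomorphism $\Gamma\to\langle\phi\rangle$, so theorem \ref{harmonic} fails for $m=1$.

If $\Gamma$ is torsion-free and not cocompact, the open manifold $\Gamma\backslash M$ carries a non-constant harmonic function \cite{GW}. Taking its lift for $u$ and taking $\rho$ trivial shows that the energy hypothesis is also needed.
\end{remark}

\end{document}
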